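# Late-time entanglement as a signature of global and local chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the entanglement entropy (EE) between two macroscopic parts of an $N$-spin kicked top, started in a spin coherent state and averaged over infinite time. To leading order, integrable motion keeps this entropy below $\frac12\ln N$. So do Kolmogorov-Arnol'd-Moser (KAM) tori, for all times polynomial in $N$. We prove that chaos breaks this ceiling. On any invariant set of positive area where the Lyapunov exponent is positive, the mean EE is at least $[\frac12+\frac r4-o(1)]\ln N$. Here $r$ is the late-time probability of being in the chaotic part of phase space, and it is no smaller than the area of the set. For global chaos the bound is $\frac34\ln N$. No ergodicity, uniform hyperbolicity or random-matrix hypothesis is used. The proof needs one spectral condition, which we establish for the top at almost all parameters, including the commonly studied $\alpha=\pi/2$, $\beta=3$.

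## I. Introduction

Poincaré showed that mechanical systems are rarely integrable, and KAM theory later showed that they need not be ergodic either. A typical phase space contains invariant tori alongside chaotic regions. A finite quantum system, however, always evolves quasi-periodically. Any lasting trace of the classical division must therefore be sought in the states that it visits, and their entanglement is a natural candidate.

Zurek and Paz linked entropy production to Lyapunov exponents [1]. Entanglement was then compared with classical phase portraits in the multi-spin kicked top, numerically and experimentally [2]. Piga, Lewenstein and Quach [3] extended this comparison to strongly non-ergodic dynamics. From simulations of the time-averaged EE of one spin, they concluded that high EE marks local as well as global chaos. They conjectured that KAM tori are tori of low EE, and left open the role of the bipartition. The choice matters, since regular motion can entangle one spin as efficiently as chaotic motion [4].

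Subsequent theory has mostly concerned the initial growth. Linear growth at a Lyapunov rate was proved for quadratic Hamiltonians [5], and derived semiclassically for collective spins before the Ehrenfest time [6]. For late times, Seshadri, Madhok and Lakshminarayan found numerically that a globally chaotic top reaches the block entropy of random symmetric states, about $\ln N$ [7]. Huang's rigorous late-time bounds [8] require independently random spins, and do not cover coherent states. Nor does early growth determine the late-time value: in some quantum cat maps, a packet that has filled phase space reassembles after a logarithmic time [9].

We therefore ask: *can one prove that chaos, even local chaos, produces more late-time entanglement than integrable motion?* We show that it does when the spins are divided into two macroscopic blocks. We know of no earlier proof of such a separation for the top.

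The closest method is that of Anantharaman and Nonnenmacher [10]. They used the entropic uncertainty principle [11] to show that chaotic eigenstates are at least half delocalised, and for the Walsh-quantised baker's map they bounded the Wehrl entropy in this way. Rivière adapted the time scale in this argument to the local expansion rate [12]. One half is exactly the integrable value, so such a bound cannot answer our question. Our main new step is to apply the uncertainty principle twice, first to the eigenstates and then to the time-averaged state. The second application draws on the mixed-state form of the principle [13] and on the control of temporal fluctuations by gap degeneracies [14].

In Sec. II we introduce the model and state the main theorem, which we derive in Sec. III. In Sec. IV we treat integrable motion and KAM tori. The supporting proofs are in the appendices.

## II. Quantum kicked top

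The top [15] acts on the symmetric subspace of $N$ spins, which has total spin $j=N/2$ and dimension $d=N+1$. Its Floquet operator is
$$U=\exp(-i\beta J_z^2/N)\exp(-i\alpha J_x).\tag{1}$$
Let $|x\rangle$ be the coherent state with all spins along the unit vector $x$, and let $\mu$ be the area on the sphere, normalised to one. The quantisation of a function $a$ and the Husimi density of a state $\rho$ are
$$T(a)=d\int a(y)\,|y\rangle\langle y|\,d\mu(y),\qquad Q_\rho(y)=d\,\langle y|\rho|y\rangle .\tag{2}$$
Thus $T(1)=1$ and $\operatorname{tr}\rho T(a)=\int aQ_\rho\,d\mu$. We write $T_F$ for the quantised indicator function of a set $F$.

A quantity is *negligible* if it is $O(N^{-p})$ for every $p$, uniformly in the points, sets and times under discussion. A *Toeplitz operator* is, up to a negligible error, an operator $T(A)$ whose symbol has an expansion $A\sim\sum_iN^{-i}A_i$ in smooth functions.

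Our arguments apply to any *collective drive*. By this we mean the unit-time propagator $U$ of a Hamiltonian $N\hat H(t)$, where $\hat H(t)$ is a Hermitian Toeplitz operator, piecewise smooth in $t$. Equation (1) is an example.

### A. Classical kicked top

A collective drive has as its classical limit a smooth area-preserving map $f$ of the sphere. For the top, $f$ is a rotation by $\alpha$ about the $x$ axis, followed by a rotation by $\beta Z$ about the $z$ axis, where $Z$ is the height of the point. The Lyapunov exponent and the chaotic set are
$$\lambda(x)=\lim_{n\to\infty}\frac1n\ln\|Df^n(x)\|,\qquad \mathcal C=\{x:\lambda(x)>0\}.$$
By Pesin's formula [16], the Kolmogorov-Sinai entropy is $\int\lambda\,d\mu$, so it is positive exactly when $\mu(\mathcal C)>0$. We call the chaos global if $\mu(\mathcal C)=1$, and local if $0<\mu(\mathcal C)<1$.

That $\mathcal C$ has positive area is our classical hypothesis. For the top it is supported by the numerics of Ref. [3], and we do not prove it. The corresponding statement for the strongly kicked rotor is the subject of recent preprints [17]. Smooth area-preserving maps of the sphere with global or local chaos are known to exist [18,19]. Since those that preserve orientation are Hamiltonian, they are classical limits of collective drives.

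### B. Top ergodicity

Let $P_e$ be the spectral projectors of $U$. The infinite-time average of the state $U^t|x\rangle$ is
$$\bar\rho_x=\sum_eP_e|x\rangle\langle x|P_e .\tag{3}$$
Over infinite time the state may tunnel out of the chaotic set. For an invariant set $E\subset\mathcal C$ of positive area, we define the retention probability
$$r_N(E)=\frac1{\mu(E)}\int_E\operatorname{tr}(\bar\rho_xT_{\mathcal C})\,d\mu(x).$$
For global chaos, $r_N=1$. In general, $T_{\mathcal C}\ge T_E$ and the Cauchy-Schwarz inequality give
$$r_N(E)\ge\frac1{d\,\mu(E)}\sum_e\operatorname{tr}(P_eT_EP_e)^2\ge\frac{(\operatorname{tr}T_E)^2}{d^2\mu(E)}=\mu(E).\tag{4}$$

### C. Top quasienergy resonances

Let $R_N$ be the largest multiplicity of an eigenvalue of $U\otimes U$. We say that a drive has *few resonances* if $\ln R_N=o(\ln N)$. Any drive acquires this property after a generic negligible perturbation, since $R_N\le2$ on an open dense set of unitaries. For the top no perturbation is needed (Appendix B).

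**Theorem 1.** *Let $\alpha\notin\pi\mathbb Z$. The top has few resonances for all but countably many $\beta$. If also $\alpha/\pi$ is rational, it has few resonances for every nonzero algebraic $\beta$.*

This covers the parameters $\alpha=\pi/2$, $\beta=3$ of Ref. [3]. The rotor-limit simulated there has $\alpha=K/j_0$ and $\beta=j_0/I$, with a scale $j_0$ fixed independently of $N$. It is covered for all but countably many moments of inertia $I$.

### D. Top entanglement entropy

The linear entropy of one spin is $\frac12(1-|\langle\mathbf J\rangle|^2/j^2)$, which depends only on the centroid of the Husimi density. For example, start the integrable top with $\alpha=0$ and $\beta\ne0$ on the equator. Then $|\langle\mathbf J\rangle|/j=|\cos(\beta t/N)|^{N-1}$, and the time-averaged entropy tends to its maximum.

We instead take a block of $k=\lfloor\nu N\rfloor$ spins, with $0<\nu\le\frac12$ fixed. Let $S(\psi)\le\ln(k+1)$ be its von Neumann entropy in the state $\psi$, and put
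$$\bar S(x)=\lim_{\tau\to\infty}\frac1\tau\sum_{t=1}^{\tau}S(U^t|x\rangle).$$
The limit exists by quasi-periodicity, and is taken before $N\to\infty$.

**Theorem 2.** *Let $U$ be a collective drive with few resonances, and let $E\subset\mathcal C$ be any measurable invariant set of positive area. Then*
$$\frac1{\mu(E)}\int_E\bar S(x)\,d\mu(x)\ \ge\ \Big[\frac12+\frac{r_N(E)}4-o(1)\Big]\ln N .\tag{5}$$
*The coefficient is at least $\frac12+\frac14\mu(E)-o(1)$. For global chaos it is $\frac34-o(1)$.*

## III. Entanglement entropy in the chaotic set

### A. Entanglement and the Husimi distribution

Write $\ln^+q=\max(\ln q,0)$ and $\log_d^+q=\ln^+q/\ln d$. We measure concentration in phase space by the *deficit*
$$D(\rho)=\int Q_\rho\ln^+Q_\rho\,d\mu .$$
A state spread evenly over an area $N^{-\delta}$ has deficit $\delta\ln N$. A small deficit forces high entanglement (Appendix C).

**Lemma 1.** *For $N\ge3$, every symmetric pure state satisfies*
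$$S(\psi)\ge\ln(k+1)-D(\psi)-2\ln\ln N-4 .$$

### B. Uncertainty principle for stationary states

In the chaotic set, coherent states evolved for a time close to $\ln N/\lambda$ are almost unbiased with respect to unevolved ones (Appendix D). A stationary state has the same distribution in both families. Each family can therefore detect only half of its concentration in Hilbert space (Appendix E).

**Lemma 2.** *Let $E\subset\mathcal C$ be invariant and $\eta>0$. For large $N$ there is a set $Z$, with $\mu(Z)\le2\eta$, that has the following property. If $\delta\in[0,1]$, and $\rho$ commutes with $U$ and satisfies $0\le\rho\le d^{\delta-1}$ and $\operatorname{tr}\rho\le1$, then*
$$\int_EQ_\rho\log_d^+Q_\rho\,d\mu\le\frac\delta2\operatorname{tr}\rho T_E+\operatorname{tr}\rho T_Z+\eta\operatorname{tr}\rho+o(1).\tag{6}$$
*The error is uniform in $\rho$ and $\delta$.*

Informally, the constant $\frac34$ arises as follows. An eigenstate has $\delta=1$, so it covers at least $N^{1/2}$ phase-space cells. Reading the same overlaps in reverse, a coherent state typically contains at least $N^{1/2}$ eigenstates. Hence $\bar\rho_x$ has $\delta\le\frac12$, and its deficit is at most $\frac14\ln N$. We now give the full argument.

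### C. Derivation of Theorem 2

We first reduce the problem to $\bar\rho_x$. Let $Q_t$ and $\bar Q$ be the Husimi densities of $U^t|x\rangle$ and $\bar\rho_x$. If $\theta_e$ are the eigenphases and $c_e=\langle y|P_e|x\rangle$, then
$$Q_t(y)=d\,\Big|\sum_ec_ee^{-i\theta_et}\Big|^2,\qquad \bar Q(y)=d\sum_e|c_e|^2 .$$
In the square of the first sum, at most $R_N$ terms share a frequency. The Cauchy-Schwarz inequality gives the time average $\overline{Q_t^2}\le R_N\bar Q^2$.

Now $\ln^+Q_t\le\ln^+\bar Q+\ln(1+Q_t/\bar Q)$. Jensen's inequality, with weight $Q_t/\bar Q$ in time, yields
$$\overline{Q_t\ln^+Q_t}\le\bar Q\ln^+\bar Q+\bar Q\ln(1+R_N).$$
Integrating over $y$ and using Lemma 1, we obtain, uniformly in $x$,
$$\bar S(x)\ge\ln N-D(\bar\rho_x)-o(\ln N).\tag{7}$$

We will twice use an elementary entropy bound. If $q=q_1+\dots+q_L$ with all $q_l\ge0$, then
$$\sum_lq_l(\ln^+q-\ln^+q_l)\le\sum_lq_l\ln(q/q_l)\le q\ln L,\tag{8}$$
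and each term on the left is nonnegative.

*The time-averaged state.* Fix $\eta$ with $1/\eta$ an integer, and set $M=1-\frac12T_{\mathcal C}$. For $\rho$ as in Lemma 2, use Eq. (6) on $\mathcal C$ and the bound $Q_\rho\le d^\delta$ elsewhere. This gives
$$\frac{D(\rho)}{\ln d}\le\delta\operatorname{tr}\rho M+\operatorname{tr}\rho T_Z+\eta\operatorname{tr}\rho+o(1).\tag{9}$$

The terms of Eq. (3) have orthogonal ranges and norms $q_e(x)/d$, where $q_e(x)=d\langle x|P_e|x\rangle$. Group them according to the value $\delta$ of $\log_d^+q_e(x)$, rounded up to a multiple of $\eta$. The sum of each group commutes with $U$ and is at most $d^{\delta-1}$, so Eq. (9) applies to it. There are at most $1+1/\eta$ groups. Recombining them with Eq. (8), we find
$$\frac{D(\bar\rho_x)}{\ln d}\le\sum_e\langle x|P_eMP_e|x\rangle\log_d^+q_e(x)+\operatorname{tr}\bar\rho_xT_Z+2\eta+o(1).\tag{10}$$
Since $\int\bar\rho_x\,d\mu=1/d$, the second term integrates to at most $2\eta$.

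*The eigenstates.* Choose an orthonormal eigenbasis $\phi_n$ of $U$ that diagonalises every $P_eMP_e$. Let $Q_n$ be the Husimi density of $\phi_n$, and let $M_n=\langle\phi_n|M|\phi_n\rangle\in[0,1]$. Each $q_e$ is a sum of at most $R_N$ of the $Q_n$, and $\sum_nQ_n=d$. By Eq. (8), the sum in Eq. (10) is at most
$$\frac1d\sum_nM_nQ_n(x)\log_d^+Q_n(x)+\frac{\ln R_N}{\ln d}.$$

Integrate over $x\in E$, and apply Lemma 2 on $E$ to each $\phi_n$, with $\delta=1$. Because $\sum_nQ_n=d$, the new error terms total at most $3\eta+o(1)$. Therefore
$$\int_E\frac{D(\bar\rho_x)}{\ln d}\,d\mu\le\frac1{2d}\sum_nM_n\int_EQ_n\,d\mu+7\eta+o(1).$$
The main term equals
$$\frac12\int_E\operatorname{tr}(\bar\rho_xM)\,d\mu=\mu(E)\Big[\frac12-\frac{r_N(E)}4\Big].$$
As $\eta$ is arbitrary, Eq. (7) proves Theorem 2. ∎

## IV. Entanglement entropy and quantum KAM tori

Consider finitely many disjoint smooth closed discs that $f$ permutes cyclically. We call their total boundary $\Gamma$ a KAM torus if the return map on each boundary circle is smoothly conjugate to a Diophantine rotation. This includes single invariant circles and the circles of island chains.

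**Theorem 3.** *For a collective drive, the bound*
$$S(U^t|x\rangle)\le\big[\tfrac12+o(1)\big]\ln N\tag{11}$$
*holds in each of the following cases.*

*(a) Uniformly for all $t$, if $U$ commutes with a Hermitian Toeplitz operator whose leading symbol $A_0$ has $A_0(x)$ as a regular value.*

*(b) Uniformly for $0\le t\le N^p$, with $p$ fixed but arbitrary, if $x$ lies on a KAM torus.*

In both cases the state stays in a band of width about $N^{-1/2}$ around a curve, and such a band contains about $N^{1/2}$ cells. The value $\frac12\ln N$ is familiar from Dicke states [20]. The proof, in Appendix F, adapts the normal-form construction of quasimodes [21].

Part (b) is a precise form of the low-entropy tori conjectured in Ref. [3]. Part (a) applies on the same infinite time scale as Theorem 2. Chaos thus raises the leading coefficient of the late-time EE above the integrable ceiling, however small the chaotic area may be.

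## V. Conclusion

We have proved that infinite-time block entanglement distinguishes both global and local chaos from integrable motion. The spectral condition is verified for the unperturbed top, so the only remaining hypothesis is that the classical chaotic set has positive area.

Three questions remain. First, the random-state picture [7] suggests a coefficient of $1$ in the chaotic set, which our bound does not reach. Second, Eq. (5) is an average over initial directions, and does not bound each one separately. Third, we control KAM tori only for polynomial times, after which tunnelling may matter. Showing that tunnelling out of $\mathcal C$ is rare would give $r_N\to1$, and hence the coefficient $\frac34$ for local chaos too.

## Appendix A: Derivation of the localisation estimates

Throughout the appendices, $\gamma>0$ is arbitrarily small but fixed, and $h=N^{-1/2+\gamma}$. The letter $C$ denotes constants independent of $N$. We use the elementary relations
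$$|\langle x|y\rangle|\le e^{-N|x-y|^2/8},\qquad T(v\cdot y)=\frac{v\cdot\mathbf J}{j+1},\qquad T(a)^2\le T(a^2)\quad(a\text{ real}).$$
We also use three standard facts of Berezin-Toeplitz quantisation [22].

**(T1)** The product $T(a)T(b)$ is Toeplitz, with symbol $ab+\sum_{i\ge1}N^{-i}C_i(a,b)$. Each $C_i$ is bidifferential of total order at most $2i$.

**(T2)** If $\hat A$ is Toeplitz, so is $U^\dagger\hat AU$. Its leading symbol is $A_0\circ f$ (Egorov's theorem).

**(T3)** If $\hat A$ is Hermitian Toeplitz and $\chi$ is smooth, then $\chi(\hat A)$ is Toeplitz with leading symbol $\chi(A_0)$. For $i\ge1$, its $i$th coefficient is a finite sum $\sum_{l\ge1}\chi^{(l)}(A_0)P_{il}$. The $P_{il}$ are differential polynomials in $A_0,\dots,A_i$, independent of $\chi$, and $A_i$ enters only through $\chi'(A_0)A_i$.

By (T1), a term of order $N^{-i}$ in the symbol of $(\hat A-a)^{2p}$ contains at least $2p-2i$ undifferentiated factors $A_0-a$. For Hermitian $\hat A$, Young's inequality then gives, uniformly for bounded real $a$,
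$$\tfrac12T\big((A_0-a)^{2p}\big)-CN^{-p}\le(\hat A-a)^{2p}\le2T\big((A_0-a)^{2p}\big)+CN^{-p}.\tag{A1}$$

We say that a unit vector $\psi$ *lives on* $F$ if its Husimi weight outside $F$ is negligible. Equivalently, $\psi-T_F\psi$ is negligible. Vectors living on disjoint sets have negligible overlap. By Eq. (A1) and Markov's inequality, an eigenvector of $\hat A$ with eigenvalue $a$ lives on $\{|A_0-a|\le h\}$.

Next let $y_c$ be a Cartesian coordinate, and take $a=f(x)_c$. Apply the upper bound in Eq. (A1) to $U^\dagger T(y_c)U$ in the state $|x\rangle$. Then apply the lower bound to $T(y_c)$ in the state $U|x\rangle$. Together they show that the $2p$th Husimi moment of $y_c-a$ in $U|x\rangle$ is $O(N^{-p})$. Thus $U|x\rangle$ lives within $h/2$ of $f(x)$, and $\langle y|U|x\rangle$ is negligible for $|y-f(x)|>h$.

Call $(z_i)$ a *pseudo-orbit* if $|z_{i+1}-f(z_i)|\le h$ for all $i$. Under the isometry $\psi\mapsto\sqrt d\,\langle z|\psi\rangle$, the operator $U$ extends to a contraction on $L^2(\mu)$ with kernel $d\langle z'|U|z\rangle$. Restricting this kernel to $|z'-f(z)|\le h$ changes the operator negligibly in norm. Hence, for $t=O(\ln N)$, only pseudo-orbits contribute to the propagator, up to a negligible error. This has two consequences.

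**(P1)** The state $U^t|x\rangle$ lives on the set of endpoints of pseudo-orbits of length $t$ from $x$. The analogous statement holds backwards in time.

**(P2)** If every pseudo-orbit from $x$ to $y$ lies in a set $B$ at time $i$, then inserting $T_B$ at that time changes $\langle y|U^t|x\rangle$ negligibly. The same holds for several simultaneous insertions.

## Appendix B: Proof that the top has few resonances

By Rellich's theorem [23], the eigenphases $\theta_m(\beta)$ of Eq. (1) can be chosen real analytic in $\beta$. Their slopes at $\beta=0$ are the eigenvalues of $J_z^2/N$ compressed to the eigenspaces of $e^{-i\alpha J_x}$.

In the eigenbasis of $J_x$, the operator $J_z^2$ connects $m$ only to $m$ and $m\pm2$. Since $e^{2i\alpha}\ne1$, these compressions are diagonal. We may therefore label the branches so that
$$\theta_m'(0)=\frac{j(j+1)-m^2}{2N},\qquad m=-j,\dots,j.$$

If $m_1^2+m_2^2\ne m_3^2+m_4^2$, then $\theta_{m_1}+\theta_{m_2}-\theta_{m_3}-\theta_{m_4}$ is a nonconstant analytic function. It lies in $2\pi\mathbb Z$ for at most countably many $\beta$. Exclude these values for all such quadruples and all $N$.

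For the remaining $\beta$, pairs with the same eigenvalue of $U\otimes U$ have the same value of the integer $(2m_1)^2+(2m_2)^2\le2N^2$. The number of representations of a positive integer as a sum of two squares is at most four times its number of divisors. The divisor bound gives $R_N=N^{o(1)}$.

If $\alpha/\pi$ is rational, the entries of $U$ are polynomials in $q=e^{-i\beta/(4N)}$ with algebraic coefficients. The root multiplicities of the characteristic polynomial of $U\otimes U$ are then the same for all transcendental $q$. Some non-excluded $\beta$ gives a transcendental $q$. By the Hermite-Lindemann theorem, so does every nonzero algebraic $\beta$. This proves Theorem 1. ∎

## Appendix C: Proof that the Husimi distribution controls entanglement

Let $\rho_k$ be the reduced state of the block. For $v\ge0$, let $\Pi$ project onto its eigenvalues above $e^{-v}$, so that $\operatorname{tr}\Pi\le e^v$. Put
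$$q=\frac{(k+1)e^{-v}}{\ln^2N},\qquad F=\{Q_\psi\le q\},\qquad\varphi=T_F\psi .$$
Coherent states factorise as $|y\rangle_k|y\rangle_{N-k}$. Consequently
$$\|\Pi\varphi\|^2\le dq\iint|\langle y|\Pi|y'\rangle_k|\,|\langle y|y'\rangle_{N-k}|\,d\mu\,d\mu\le dq\,\frac{\operatorname{tr}\Pi}{k+1}\,\frac2{N-k+2}\le\frac4{\ln^2N}.$$
Here we used $2|\langle y|\Pi|y'\rangle|\le\langle y|\Pi|y\rangle+\langle y'|\Pi|y'\rangle$ and $\int|\langle y|y'\rangle_l|\,d\mu(y')=2/(l+2)$.

Let $w=\int_FQ_\psi\,d\mu=\langle\varphi|\psi\rangle$. Since $\|\varphi\|^2\le w$,
$$w\le\|\Pi\varphi\|+\|\varphi\|\,\|(1-\Pi)\psi\|\le\frac2{\ln N}+\frac w2+\frac12\operatorname{tr}\rho_k(1-\Pi).$$
Thus $w\le\operatorname{tr}\rho_k(1-\Pi)+4/\ln N$. Integrate this over $0\le v\le\ln(k+1)$. The right side contributes at most $S(\psi)+4$. The left side contributes at least $\ln(k+1)-2\ln\ln N-D(\psi)$. This proves Lemma 1. ∎

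We also need a converse. Suppose that $\psi$ lives on $F$, and let $F'$ be the $h$-neighbourhood of $F$. The same factorisation shows that the $k$-spin Husimi density of $\rho_k$ has negligible weight outside $F'$. The von Neumann entropy is at most the Wehrl entropy [24], which is $-(k+1)\int u\ln u\,d\mu$ with $u=\langle y|\rho_k|y\rangle_k$. Jensen's inequality on $F'$ and on its complement gives
$$S(\psi)\le\ln^+[(k+1)\mu(F')]+\ln2+o(1).\tag{C1}$$

## Appendix D: Derivation of the overlap bound in the chaotic set

### 1. Short times

We first show that there is $c_0>0$, independent of $\gamma$, such that for large $N$ and all $x,y$,
$$|\langle y|U^n|x\rangle|\le N^\gamma\|Df^n(x)\|^{-1/2},\qquad1\le n\le c_0\ln N.\tag{D1}$$
We may assume $\gamma\le1/20$. Put $x_i=f^i(x)$ and $\kappa=\|Df^n(x)\|$. We take $c_0$ so small that $\kappa$ and the factors $e^{Cn}$ below are at most $N^{1/10}$.

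As $f$ preserves area, there is a unit tangent vector $v_n$ at $x_n$ for which the recursion $v_i=Df(x_i)^{\mathsf T}v_{i+1}$ gives $|v_0|=1/\kappa$. Let $L_i=v_i\cdot\mathbf J/(j+1)$.

The function $v_{i+1}\cdot f(z)-v_i\cdot z$ vanishes at $x_i$, together with its gradient. By (P1), if $|x'-x|\le h$ then $U^i|x'\rangle$ lives within $e^{Cn}h$ of $x_i$. A telescoping sum and (T2) therefore give
$$\|(U^{-n}L_nU^n-L_0)|x'\rangle\|\le e^{Cn}h^2 .$$
For $|s|\le\kappa\sqrt N$, the operator $e^{isL_0}$ is a rotation by an angle less than $h$. Duhamel's formula then yields
$$\|(e^{isL_n}U^n-U^ne^{isL_0})|x\rangle\|\le e^{Cn}\sqrt N\,h^2\le N^{-3/10}.$$

Let $0\le\chi\le1$ be smooth, equal to one on $[-1,1]$ and supported in $[-2,2]$. In the Fourier representation of $\chi(\kappa L_i/h)$, frequencies $|s|>\kappa\sqrt N$ contribute negligibly. Moreover, $\chi(\kappa L_0/h)|x\rangle-|x\rangle$ is negligible by Hoeffding's inequality. Hence
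$$|\langle y|U^n|x\rangle|\le\|\chi(\kappa L_n/h)|y\rangle\|+CN^{-3/10}.$$

If $|y-x_n|>\frac12$, the overlap is negligible by (P1). Otherwise $L_n$ has a rescaled binomial distribution in $|y\rangle$, with parameter in $[\frac14,\frac34]$. Each eigenvalue then has probability at most $CN^{-1/2}$. The cutoff retains at most $CNh/\kappa$ eigenvalues, so the squared norm is at most $CN^\gamma/\kappa$. This proves Eq. (D1).

### 2. Twice the Ehrenfest time

We now propagate forwards from one point and backwards from the other, as was done for linear maps in Ref. [9].

**Lemma 3.** *Let $E\subset\mathcal C$ be invariant and $0<\eta<1$. There are finitely many disjoint compact sets $K_a\subset E$ and, for all large $N$, times $s_a$ and sets $\Lambda_a\subset K_a$, such that $\mu(E\setminus\bigcup_a\Lambda_a)\le\eta$ and, for all $x,y\in\Lambda_a$:*

*(i) the states $U^{\pm s_a}|x\rangle$ live within $N^{-\eta/8}$ of $K_a$;*

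*(ii) $|\langle y|U^{2s_a}|x\rangle|^2\le N^{-1+\eta}$.*

*Proof.* We first fix the parameters. Put $\sigma=\eta/4$. Discard an invariant subset of $E$ of area at most $\eta/4$, so that $\lambda\ge\lambda_0>0$ on the rest. The function $\|Df^n\|$ has Lipschitz constant at most $e^{Cn}$. Choose an integer $L$ so large that $n\le\ln N/(L\lambda_0)$ implies both $n\le c_0\ln N$ and $e^{Cn}\le N^{\sigma/2}$.

The small numbers $\epsilon$ and $\gamma$ are chosen last. We write $\lesssim$ for inequality up to a constant times $N^{C(\epsilon+\gamma)}$, where $C$ depends only on $f$, $\lambda_0$ and $L$.

Split the remaining set into finitely many invariant pieces on which $|\lambda-\lambda_a|\le\epsilon$, with $\lambda_a\ge\lambda_0$. The Oseledets-Pesin reduction theorem [25] provides, almost everywhere on each piece, measurable frames $G(x):\mathbb R^2\to T_xS^2$ with two properties:

- $G(fx)^{-1}Df(x)G(x)$ is diagonal, and the moduli of its entries lie within a factor $e^{2\epsilon}$ of $e^{\lambda_a}$ and $e^{-\lambda_a}$.
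- $\ln\|G(f^ix)^{\pm1}\|=o(|i|)$ as $|i|\to\infty$.

By Lusin's theorem we can discard a further area $\eta/4$, and retain a compact subset $K_a$ of each piece. On it, $G$ is continuous and $\|G(f^ix)^{\pm1}\|\le Ce^{\epsilon|i|}$ for all $i\in\mathbb Z$. Set
$$n=\Big\lfloor\frac{(\frac12-\sigma)\ln N}{L\lambda_a}\Big\rfloor,\qquad s=s_a=Ln,\qquad\Lambda_a=K_a\cap f^{-s}K_a\cap f^sK_a .$$
Invariance of $\mu$ gives the required bound on the omitted area.

*Proof of (i).* Use the charts $\xi\mapsto\exp_w(G(w)\xi)$ at the points $w=f^ix$. In these charts $f$ is a diagonal matrix plus a remainder whose derivative is $\lesssim|\xi|$. The jumps of a pseudo-orbit are $\lesssim N^{-1/2}$.

As long as $|\xi_i|\le N^{-\sigma/2}$, one step multiplies $|\xi_i|$ by at most $e^{\lambda_a+3\epsilon}$ and adds a jump. By induction, a pseudo-orbit from $x$ satisfies
$$|\xi_i|\lesssim N^{-1/2}e^{\lambda_ai}\le N^{-\sigma},\qquad 0\le i\le s.$$
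The same holds backwards in time. With (P1), this proves (i).

*Proof of (ii).* If no pseudo-orbit of length $2s$ joins $x$ to $y$, the overlap is negligible. Otherwise every such pseudo-orbit follows $f^ix$ for $i\le s$ and $f^{i-2s}y$ for $i\ge s$, to a distance $\lesssim N^{-\sigma}$. We use the charts at these reference points. The two midpoints $f^sx$ and $f^{-s}y$ lie in $K_a$ and are $o(1)$ apart. By uniform continuity of $G$, the change between their charts has derivative $1+o(1)$.

The coordinate difference $\Delta_i$ of two such pseudo-orbits therefore obeys
$$\Delta_{i+1}=(D_i+o(1))\Delta_i+b_i,\qquad|b_i|\lesssim N^{-1/2},\qquad\Delta_0=\Delta_{2s}=0 .$$
Here $D_i$ is diagonal, with one entry of modulus at least $e^{\lambda_0/2}$ and one of modulus at most $e^{-\lambda_0/2}$.

Let $\Delta_*=\max_i\|\Delta_i\|_\infty$. Estimate each expanding component from the following step, and each contracting component from the preceding step. This gives
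$$\Delta_*\le(e^{-\lambda_0/2}+o(1))\Delta_*+\max_i|b_i|,$$
so $\Delta_*\lesssim N^{-1/2}$.

At time $ln$, all these pseudo-orbits thus lie in one ball $B_l$ of radius $\lesssim N^{-1/2}$. By (P2), up to a negligible error,
$$\langle y|U^{2s}|x\rangle=\langle y|U^nT_{B_{2L-1}}U^n\cdots T_{B_1}U^n|x\rangle .$$
At the reference points, the frame bounds give $\|Df^n\|\gtrsim e^{\lambda_an}$. By our choice of $L$, the same holds throughout each $B_l$.

Write each $T_{B_l}$ as an integral, whose total weight is $d\cdot\mu(B_l)\lesssim1$. Applying Eq. (D1) to the $2L$ factors, we obtain
$$|\langle y|U^{2s}|x\rangle|^2\lesssim e^{-2\lambda_as}\lesssim N^{-1+2\sigma}.$$
For small $\epsilon$ and $\gamma$, this is (ii). ∎

## Appendix E: Proof of the uncertainty principle for stationary states

We may assume $\eta<1$. Take the sets of Lemma 3, and let $\Omega_a$ be the $N^{-\eta/8}$-neighbourhood of $K_a$. The $K_a$ are disjoint and compact. Hence the $\Omega_a$ are disjoint for large $N$, and $\mu(\Omega_a\setminus K_a)\to0$.

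Fix $a$ and write $s=s_a$. For $u\ge0$ define
$$F_u=\{y\in\Lambda_a:Q_\rho(y)>d^u\},\qquad g(u)=\int_{F_u}Q_\rho\,d\mu .$$
Then $\mu(F_u)\le d^{-u}$, and $g(u)=0$ for $u\ge\delta$. For $u,v\ge0$ with $u+v=\delta+2\eta$, put
$$A=U^sT_{F_u}U^{-s},\qquad B=U^{-s}T_{F_v}U^s,\qquad P=T_{\Omega_a}.$$
All three operators lie between $0$ and $1$. Stationarity gives $\operatorname{tr}\rho A=g(u)$ and $\operatorname{tr}\rho B=g(v)$.

By Lemma 3(ii),
$$\operatorname{tr}AB=d^2\int_{F_u}\int_{F_v}|\langle y|U^{2s}|x\rangle|^2\,d\mu(y)\,d\mu(x)\le2d^{1-\delta-\eta}.$$
It follows that
$$|\operatorname{tr}\rho AB|^2\le\operatorname{tr}\rho^2\,\operatorname{tr}A^2B^2\le d^{\delta-1}\operatorname{tr}AB\le2d^{-\eta}.$$

By Lemma 3(i), both $PA-A$ and $PB-B$ are negligible. Expand $(P-A-B)^2\ge0$, and bound $P^2$, $A^2$ and $B^2$ by $P$, $A$ and $B$. This gives $A+B\le P+AB+BA+o(1)$. Taking the trace against $\rho$, we get
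$$g(u)+g(\delta+2\eta-u)\le\operatorname{tr}\rho P+o(1).$$
Integration over $0\le u\le\delta+2\eta$ yields
$$\int_{\Lambda_a}Q_\rho\log_d^+Q_\rho\,d\mu=\int_0^\infty g(u)\,du\le\Big(\frac\delta2+\eta\Big)\operatorname{tr}\rho T_{\Omega_a}+o(1).$$

Sum over $a$, and use $\log_d^+Q_\rho\le1$ on the rest of $E$. This proves Lemma 2, with
$$Z=\Big(E\setminus\bigcup_a\Lambda_a\Big)\cup\Big(\bigcup_a\Omega_a\setminus E\Big).\qquad\blacksquare$$

## Appendix F: Proof that invariant tori have low entanglement entropy

By Eq. (C1), and since $\gamma$ is arbitrary, it suffices to show that the state lives within $O(h)$ of a fixed finite union of smooth curves.

In case (a) of Theorem 3, the moments of $\hat A-A_0(x)$ are conserved. The two sides of Eq. (A1) show that $U^t|x\rangle$ lives on $\{|A_0-A_0(x)|\le h\}$ for all $t$, as required. For case (b) we construct an approximately conserved operator.

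### 1. Normal form

Call a function *flat* if it vanishes to infinite order on $\Gamma$. Choose a smooth $A_0$ that is negative inside the discs, positive outside, and has nonzero gradient on $\Gamma$. Fix its normal derivative so that $\delta(A_0)\,d\mu$, with $\delta$ the Dirac function, is the invariant probability measure on $\Gamma$. Since $f$ preserves both this measure and $\mu$, we have $A_0\circ f=A_0+O(A_0^2)$.

For a real symbol $A$, let $A'$ be the symbol of $U^\dagger T(A)U$. Suppose that the coefficients of $A'-A$ below order $N^{-i}$ are flat, and that
$$(A'-A)_i=cA_0^l+O(A_0^{l+1}),$$
where $c$ is a smooth function on $\Gamma$, and $l\ge2$ if $i=0$. We claim that the invariant mean $\langle c\rangle$ vanishes.

Let $\chi$ be smooth, with $\chi'$ supported in a small interval about zero and $\chi=0$ to the left of it. By (T3) and integration by parts,
$$d^{-1}\operatorname{tr}\chi(T(A))\sim\sum_iN^{-i}\int\chi'(u)\,n_i(u)\,du,$$
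where
$$n_0(u)=\mu(A_0>u),\qquad n_i(u)=\sum_{m\ge1}(-\partial_u)^{m-1}\int\delta(A_0-u)P_{im}\,d\mu\quad(i\ge1).$$
The trace is unitarily invariant and $\chi'$ is arbitrary, so $A$ and $A'$ have the same $n_i$ near zero.

On the other hand, flat changes of the coefficients alter $n_i$ only to infinite order at $u=0$. The displayed formulas and the last statement of (T3) show that the two versions of $n_i$ differ by $\langle c\rangle u^l+O(u^{l+1})$. Hence $\langle c\rangle=0$.

The Diophantine condition now gives a smooth solution of $b\circ f-b=-c$ on $\Gamma$. One solves for the return map on one circle by Fourier series, and then propagates the solution around the cycle. Extend $b$ with support close to $\Gamma$, and add $N^{-i}bA_0^l$ to $A$. This raises $l$ by one.

We iterate, using Borel summation first in $l$ and then in $i$. The result is a Hermitian Toeplitz operator $\hat A$ for which all symbol coefficients of $B=U^\dagger\hat AU-\hat A$ are flat. Its leading symbol still vanishes exactly on $\Gamma$, with nonzero gradient.

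### 2. Confinement

Since $\hat A$ has at most $d$ eigenvalues, we can choose $w\in[3h,4h]$ with $\pm w$ at distance at least $N^{-2}$ from its spectrum. Let $\Pi$ be its spectral projector on $[-w,w]$.

An eigenvector $\phi$ in this range, with eigenvalue $a$, lives on $\{|A_0|\le5h\}$. By flatness, $B\phi$ is negligible. For an eigenvector $\phi'$ outside the range, with eigenvalue $a'$,
$$(a'-a)\langle\phi'|U|\phi\rangle=\langle\phi'|UB|\phi\rangle,\qquad|a'-a|\ge N^{-2}.$$
Thus $(1-\Pi)U\Pi$ is negligible. So is $(1-\Pi)U^t\Pi$ for $t\le N^p$, since its norm is at most $t\|(1-\Pi)U\Pi\|$.

For $x\in\Gamma$, the state $|x\rangle$ lives on $\{|A_0|\le h\}$, while each $\phi'$ lives on $\{|A_0|\ge2h\}$. Hence $(1-\Pi)|x\rangle$ is negligible. It follows that $U^t|x\rangle$ lives on $\{|A_0|\le5h\}$ for $0\le t\le N^p$, which proves Theorem 3. ∎
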